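\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\begin{document}
\title[PMT and the necessity of spin]{Positive mass theorem with Calabi--Yau asymptotics and the necessity of spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spin hypothesis cannot be removed from the positive mass theorem for Calabi--Yau compactifications. Let $M$ be a complete manifold with nonnegative scalar curvature, one end asymptotic to $\R^d\times F$, $d\geq3$, and arbitrary other ends. Here $F$ can be any Ricci-flat K3 surface, any Calabi--Yau quintic threefold, or more generally any simply connected closed manifold with a parallel spinor which can be deformed to collapse somewhere with bounded curvature. If the universal cover of $M$ is spin, the mass is nonnegative. If it is not, every real number is the mass of such a metric on $M$. The same dichotomy holds for certain Calabi--Yau cones. This answers in the negative a question of J.~Zhu on the positive mass theorem with incompressible ends.
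\end{abstract}
\maketitle

\section{Introduction}

The {\it positive mass theorem} has two classical proofs. The one by Schoen and Yau \cite{SY79} uses minimal hypersurfaces and was for a long time restricted in dimension, while the one by Witten \cite{Witten81} needs a spin structure. For asymptotically flat manifolds neither restriction is real. After the work of Lesourd, Unger and Yau \cite{LUY} and Zhu \cite{Zhu} on manifolds with arbitrary ends, and the recent work of Bi, Hao, He, Shi and Zhu \cite{BHHSZ} and Brendle and Wang \cite{BW}, the theorem is known in every dimension and for every topology. The same is true of the closely related Geroch conjecture, see \cite{BZ}.

For other asymptotics, topology does matter. There are manifolds of negative mass asymptotic to $\R^3\times S^1$, modeled on Witten's ``bubble of nothing'' \cite{Witten82,BP,BH}, and asymptotic to $\R^4/\Z_k$ for $k\geq3$ \cite{LeBrun}. In these examples a loop which is essential at infinity bounds a disk in the interior. Call an end $\E$ of $M$ {\it incompressible} if $\pi_1(\E)\to\pi_1(M)$ is injective. This condition restores the positive mass theorem, with no spin hypothesis, for ALE ends \cite{Zhu} and for ends with flat fibers \cite{LSZ,CLSZ}, in dimensions up to seven. Zhu \cite{Zhu} asked whether it does so for general asymptotics.

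Nothing can be expected from linearly unstable models such as the cone over $S^2\times S^2$, see \cite{HHS}. The main test is therefore given by models with a parallel spinor, and above all by the products $\R^d\times F$ of string theory, where $F$ is a closed simply connected manifold of special holonomy. Such fibers are stable \cite{DWW}, and such ends are automatically incompressible. Dai \cite{Dai} (see also \cite{HHM}) proved the positive mass theorem for spin manifolds with these asymptotics, and the Euclidean case suggests that the spin hypothesis is again an artifact of the proof. The purpose of this paper is to show that it is not: for the standard examples of $F$, it is exactly the condition under which the theorem holds.

Throughout, $d\geq3$, $(Y,g_Y)$ is a closed Einstein $(d-1)$-manifold with $\Ric=(d-2)g_Y$, and $(F,g_F)$ is a closed Ricci-flat manifold, possibly a point. Both are connected and oriented. Put $n=d+\dim F$. The {\it model} is the Ricci-flat metric
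$$
g_0=\mathrm dr^2+r^2g_Y+g_F\quad\text{on}\quad(0,\infty)\times Y\times F.
$$
When $Y$ is the unit sphere, this is $\R^d\times F$.

\begin{definition}\label{Def: asymptotic}
A complete connected Riemannian manifold $(M,g)$ without boundary, with a distinguished end $\E$, is {\it asymptotic to the model with arbitrary ends} if
\begin{itemize}
\item $\E$ is identified with $(1,\infty)\times Y\times F$;
\item the tensor $h=g-g_0$ satisfies $|h|+r|\nabla h|+r^2|\nabla^2h|\leq Cr^{2-d}$ on $\E$;
\item $|R(g)|\leq Cr^{-\tau}$ on $\E$ for some $\tau>d$.
\end{itemize}
Its {\it mass} is
\begin{equation}\label{Eq: mass}
\lim_{\rho\to\infty}\frac{1}{2(d-1)|Y||F|}\int_{\{r=\rho\}}(\Div h-\mathrm d\tr h)(\partial_r)\,\mathrm d\sigma .
\end{equation}
Norms, derivatives and area are those of $g_0$.
\end{definition}

The limit exists because $R(g)=\Div(\Div h-\mathrm d\tr h)+O(r^{2-2d})$. We write $(M,g,\E)$ for a manifold as in Definition \ref{Def: asymptotic}. For $m\in\R$, the Schwarzschild metric
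$$
g_m=(1-2mr^{2-d})^{-1}\mathrm dr^2+r^2g_Y+g_F
$$
is defined for large $r$, is scalar-flat, and has mass $m$.

\begin{definition}
A closed Riemannian manifold of dimension at least two is {\it $\epsilon$-collapsed} if there are a point $x$ and a radius $s\in(0,1]$ such that $|\Rm|\leq s^{-2}$ on $B(x,s)$ and $\inj(x)\leq\epsilon s$.
\end{definition}

Note that this is a condition on a single ball. Our main result is

\begin{theorem}\label{Thm: main}
For each $n\geq5$ there is $\epsilon>0$ with the following property. Assume that the model satisfies one of the conditions
\begin{itemize}
\item[(F)] $F=F_1\times F_2$ is a Riemannian product ($F_2$ may be a point), $F_1$ is simply connected, and the metric of $F_1$ is joined to an $\epsilon$-collapsed metric by a smooth path of Ricci-flat metrics;
\item[(Y)] $F$ is a point, and $Y$ is simply connected and $\epsilon$-collapsed.
\end{itemize}
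Let $(M,g,\E)$ have nonnegative scalar curvature, and suppose that the universal cover of $M$ is not spin. Then for every $m\in\R$ there is a complete metric on $M$ with nonnegative scalar curvature and mass $m$. It equals $g_m$ near the infinity of $\E$, and it equals $g$ outside the union of $\E$ and a compact set.
\end{theorem}

In (F) the given metric need not be collapsed. Only its deformation class matters, and this is why the theorem applies widely.

\begin{proposition}\label{Prop: examples}
For any $\epsilon>0$, the following can serve as $F_1$ in {\rm(F)}:
\begin{itemize}
\item[(i)] the K3 surface with any Ricci-flat metric;
\item[(ii)] any smooth hypersurface of degree $k+2$ in $\mathbb{CP}^{k+1}$, $k\geq2$, with any Ricci-flat K\"ahler metric;
\item[(iii)] any closed simply connected Ricci-flat K\"ahler manifold which deforms, through K\"ahler manifolds, to a projective manifold with a non-trivial fibration by abelian varieties;
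\item[(iv)] suitable Joyce metrics with holonomy $G_2$ and $\mathrm{Spin}(7)$, and all their Ricci-flat deformations.
\end{itemize}
Condition {\rm(Y)} holds for the Sasaki--Einstein metrics $Y^{2q+1,q}$ on $S^2\times S^3$ when $q$ is large.
\end{proposition}

Item (iii) contains all known compact irreducible hyperk\"ahler manifolds, and more than 99 percent of the Calabi--Yau threefolds which are complete intersections in products of projective spaces \cite{AGGL}.

In the opposite direction we have the following extension of Dai's theorem. Its proof combines known ideas: Witten's argument, in the form given by Bartnik and Chru\'sciel \cite{BC} which allows arbitrary ends, and the lifting argument of \cite{Zhu}.

\begin{theorem}\label{Thm: spin}
Assume that the universal cover of the model carries a non-zero parallel spinor. Let $(M,g,\E)$ have nonnegative scalar curvature, with $\E$ incompressible and the universal cover of $M$ spin. Then the mass is nonnegative. If it vanishes, then $g$ is Ricci-flat, and if moreover $Y$ is the unit sphere, then $(M,g)$ is isometric to $\R^d\times F$.
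\end{theorem}

The two theorems together give at once

\begin{corollary}\label{Cor: iff}
Let the model be as in both Theorem \ref{Thm: main} and Theorem \ref{Thm: spin}; for instance $\R^d\times F_1\times T^k$ with $k\geq0$ and $F_1$ from Proposition \ref{Prop: examples}, or the cone over $Y^{2q+1,q}$ with $q$ large. Suppose that $\E$ is incompressible and that $M$ admits a metric as in Definition \ref{Def: asymptotic} with nonnegative scalar curvature. Then all such metrics have nonnegative mass if and only if the universal cover of $M$ is spin.
\end{corollary}

Negative mass occurs already for time-symmetric vacuum initial data with a single end.

\begin{corollary}\label{Cor: vacuum}
If $F$ satisfies {\rm(F)}, then $(\R^d\times F)\,\sharp\,(\mathbb{CP}^2\times S^{n-4})$ carries complete scalar-flat metrics asymptotic to $\R^d\times F$ with arbitrarily negative mass.
\end{corollary}

\begin{remark}
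The manifold in Corollary \ref{Cor: vacuum} retracts onto $F$. So it does not help to require injectivity on the higher homotopy or homology groups of the fiber. We do not know whether the conclusion of Theorem \ref{Thm: main} holds for {\it every} closed simply connected Ricci-flat fiber of positive dimension. Our method needs a degeneration.
\end{remark}

The proof rests on the observation that a simply connected fiber can hide a circle. At a collapsed point, $F_1$ looks like a flat manifold with a short loop. This loop is contractible in $F_1$, so incompressibility does not prevent us from filling it by a small disk as in Witten's bubble. Only the spin structure does. The filling produces a surplus of mean curvature. We show that a positive surplus survives along any path of Ricci-flat metrics, provided that the path is traversed on a logarithmic scale. It can then be placed along a coordinate sphere of arbitrarily large radius, where it outweighs any given mass. Finally, one $2$-sphere with non-trivial normal bundle allows us to undo the change of topology by surgery.

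The paper is arranged as follows. Section \ref{Sec 2} constructs the fillings. Section \ref{Sec 3} contains the proofs of the results stated above.

\section{Preparation in geometry}\label{Sec 2}

The mean curvature $H$ of a boundary is taken with respect to the outward normal, so that it is positive for Euclidean balls. In dimension $k\geq3$ we write $L=-a\Delta+R$ with $a=\frac{4(k-1)}{k-2}$. The scalar curvature of $u^{\frac4{k-2}}g$ has the sign of $Lu$.

We start with three standard tools.

\begin{lemma}\label{Lem: corner}
Let $A$ be a closed domain with smooth compact boundary in a manifold of dimension $k\geq3$ with $R\geq0$. Let $K$ be a compact manifold with $R>0$. Suppose that $\partial A$ is isometric to a union of components of $\partial K$, along which $H_A+H_K>0$. Then $A\cup K$ has a smooth metric with $R\geq0$ and $R\not\equiv0$ on $K$, which is unchanged on $A$ and near the other components of $\partial K$.
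\end{lemma}

\begin{proof}
Let $s$ be the distance from $A$ in the ambient manifold. Put $u=1$ on $A$ and $u=1-e^{-1/s}$ for $s>0$. For small $\delta$ we have $\Delta u<0$ on $\{0<s\leq\delta\}$, so $u^{\frac4{k-2}}g$ has $R>0$ there. As $\delta\to0$, the induced metric and mean curvature of $\{s=\delta\}$ tend smoothly to those of $\partial A$. After a small perturbation of the metric of $K$ near these boundary components, we can therefore glue $K$ isometrically to $\{s\leq\delta\}$. Now $R>0$ on both sides of the corner, and the sum of the mean curvatures is still positive. Such a corner can be smoothed in an arbitrarily small neighborhood keeping $R>0$, by \cite[Theorem 5]{BMN}.
\end{proof}

\begin{lemma}\label{Lem: conformal}
Let $K$ be compact and connected, with $\dim K\geq3$, $\partial K\neq\emptyset$, $R\geq0$ and $R\not\equiv0$. Then there is a conformal metric with $R>0$, the same induced metric on $\partial K$, and strictly larger mean curvature.
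\end{lemma}

\begin{proof}
Solve $Lu_0=0$ with $u_0=1$ on $\partial K$, and $Lu_1=1$ with $u_1=0$ on $\partial K$. The function $u_0$ is positive, subharmonic and non-constant, so its outward derivative is positive by the Hopf lemma. Use the factor $u_0+\delta u_1$ with $\delta>0$ small.
\end{proof}

Two compact oriented manifolds $K,K'$ with the same boundary will be called {\it bordant} if $K\cup_\partial(-K')$ bounds a compact oriented manifold. The next lemma is the relative form of the bordism argument of Gromov and Lawson \cite{GL}.

\begin{lemma}\label{Lem: surgery}
Let $U$ be a compact connected oriented manifold of dimension $n\geq5$ which contains a $2$-sphere $S$ with $w_2(U)[S]\neq0$. Let $W$ be a connected oriented bordism, relative to the boundary, from $U'$ to $U$, such that $\pi_1(U)\to\pi_1(W)$ has a left inverse. If $U'$ has a metric with $R>0$, then $U$ has a metric with $R>0$ which agrees with it near the boundary.
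\end{lemma}

\begin{proof}
The kernel of the left inverse is normally generated by finitely many loops, and these have trivial normal bundles. After surgery on them we have $\pi_1(W)=\pi_1(U)$. Then $\pi_2(W,U)$ is a finitely generated $\Z[\pi_1(U)]$-module and a quotient of $\pi_2(W)$. Lift a finite set of generators to $\pi_2(W)$. Adding $[S]$ where necessary, we may assume that $w_2$ vanishes on the lifts. They are then represented by disjoint embedded spheres with trivial normal bundles, and surgery on these makes $(W,U)$ $2$-connected.

Since $\dim W\geq6$, the bordism is built from $U$ by handles of index at least three \cite{Wall}. Read backwards, this says that $U$ is obtained from $U'$ by interior surgeries of codimension at least three. Each of them preserves $R>0$ and changes the metric only near the surgery sphere \cite{GL,SY79b}.
\end{proof}

The following notion is a local form of negative mass, in the spirit of Lohkamp \cite{Lohkamp}.

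\begin{definition}
Let $P$ be an oriented scalar-flat manifold of dimension at least three. A compact smooth domain $K\subset P$ with non-empty boundary is {\it replaceable} if it is bordant to a connected Riemannian manifold $K'$ which has $R>0$, the same induced metric on the boundary, and $H_{K'}>H_K$. We call $K'$ a {\it replacement} of $K$. A connected oriented Ricci-flat manifold $N$ of dimension at least two is {\it soft} if $\R\times N$ contains a replaceable domain.
\end{definition}

Both properties are invariant under scaling.

\begin{lemma}\label{Lem: basic}
\begin{itemize}
\item[(a)] If $K$ is replaceable, then so is every compact connected smooth domain with non-empty boundary whose interior contains $K$.
\item[(b)] If oriented scalar-flat manifolds $P_i$ converge to $P$ in the pointed smooth sense and $P$ contains a replaceable domain, then so does $P_i$ for large $i$.
\item[(c)] A closed $N$ is soft if and only if $[0,1]\times N$ is replaceable. In this case $\R^q\times N$ contains a replaceable domain for every $q\geq1$.
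\end{itemize}
\end{lemma}

\begin{proof}
For (a), glue in the replacement by Lemma \ref{Lem: corner} and apply Lemma \ref{Lem: conformal}.

For (b), note that the inequalities in the definition are strict. A small change of the boundary metric extends to a small change of the metric on the replacement.

The first claim of (c) follows from (a), because the boundary data of $[-T,T]\times N$ do not depend on $T$. Let $V$ be a replacement of $[0,1]\times N$, so that $H_V\geq c>0$, and let $q\geq2$. Let $B_\rho\subset\R^q$ be the ball of radius $\rho$. By Lemma \ref{Lem: corner} we can attach $\partial B_\rho\times V$ to $B_\rho\times N$ along one of its two boundary components. The other component has $H\geq c$, which exceeds $(q-1)/\rho$ for large $\rho$. By Lemma \ref{Lem: conformal} we obtain a replacement of $B_\rho\times N$.
\end{proof}

Next we show that softness propagates through the whole deformation space.

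\begin{proposition}\label{Prop: deformation}
Let $\gamma_s$, $0\leq s\leq1$, be a smooth path of Ricci-flat metrics on a closed manifold $N$. If $(N,\gamma_0)$ is soft, then so is $(N,\gamma_1)$.
\end{proposition}

\begin{proof}
Put $k=\dim N+1$, and let $V$ be a replacement of $[0,1]\times(N,\gamma_0)$, with $H_V\geq c>0$. Fix a smooth $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\delta,\eta\in(0,1)$ consider on $[1,\infty)\times N$
$$
\hat g=\mathrm dt^2+\gamma_{\sigma(t)},\qquad\sigma(t)=\beta\left(\eta\log(\delta^2t)\right),\qquad u=1+\delta(\sqrt t-1).
$$
In the metric $u^{\frac4{k-2}}\hat g$ the boundary $\{t=1\}$ has induced metric $\gamma_0$ and mean curvature $-\frac{k-1}{k-2}\delta$. Fix $\delta$ so that this is greater than $-c$.

We claim that $L_{\hat g}u>0$ when $\eta$ is small. For $t\leq\delta^{-2}$ the metric $\hat g$ is a Ricci-flat product, and $L_{\hat g}u=\frac a4\delta t^{-3/2}$. For $t\geq\delta^{-2}$, let $\mathrm{II}_t$ and $H_t$ be the second fundamental form and mean curvature of the slices. With constants independent of $\eta$ we have
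$$
|\mathrm{II}_t|\leq C\eta t^{-1},\qquad|\partial_tH_t|\leq C\eta t^{-2}.
$$
Since the slices are scalar-flat,
$$
R(\hat g)=-2\partial_tH_t-H_t^2-|\mathrm{II}_t|^2\geq-C\eta t^{-2}.
$$
In this range $u\leq2\delta\sqrt t$, and hence
$$
L_{\hat g}u=-a(u''+H_tu')+R(\hat g)u\geq\left(\frac a4-C\eta\right)\delta t^{-3/2}.
$$
This proves the claim.

Attach a copy of this half-cylinder to each boundary component of $V$ by Lemma \ref{Lem: corner}, and cut both copies at some $t=T>\delta^{-2}e^{1/\eta}$. Near $t=T$ we have $\hat g=\mathrm dt^2+\gamma_1$ and $u'>0$. So the new boundary has $H>0$, and both of its components carry the metric $u(T)^{\frac4{k-2}}\gamma_1$. After scaling and an application of Lemma \ref{Lem: conformal}, we have a replacement of $[0,1]\times(N,\gamma_1)$.
\end{proof}

\begin{proposition}\label{Prop: flat}
Every complete connected oriented flat manifold $N$ with $\dim N\geq2$ and $\pi_1(N)\neq1$ is soft.
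\end{proposition}

\begin{proof}
{\it Step 1: $\R^q\times S^1$ contains a replaceable domain for $q\geq2$.} This is Witten's bubble. Let $D$ be a two-dimensional spherical cap, smaller than a hemisphere, whose boundary has the length of the given circle. Its boundary has geodesic curvature $\kappa>0$. The manifolds $B_\rho\times S^1$ and $\partial B_\rho\times D$ have the same boundary metric, and together they bound $B_\rho\times D$. Their mean curvatures are $(q-1)/\rho$ and $\kappa$, and the second one is connected and has $R>0$. Take $\rho>(q-1)/\kappa$.

{\it Step 2: the case of closed $N$.} We use induction on $j=\dim N\geq2$. Write $N=\R^j/\Gamma$. By a theorem of Hiss and Szczepa\'nski \cite{HS}, the holonomy representation is reducible over $\mathbb Q$. Thus there is a holonomy-invariant subspace $0\neq X\neq\R^j$ spanned by lattice vectors. Multiplying the metric on $X^\perp$ by $t^2$ gives a path $N_t$ of flat metrics on $N$.

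The group $\Gamma$ acts on $\R^j/X$ with discrete image, and the kernel $\Gamma_0$ of this action acts freely and cocompactly on $X$. Choose a base point whose image in $\R^j/X$ has stabilizer $\Gamma_0$. As $t\to\infty$, the manifolds $N_t$ converge to $X^\perp\times B$, where $B=X/\Gamma_0$ is closed, flat and oriented, with $1\leq\dim B<j$. The space $\R\times X^\perp\times B$ contains a replaceable domain. This follows from Step 1 if $\dim B=1$, and otherwise from the induction hypothesis and Lemma \ref{Lem: basic}(c). So $N_t$ is soft for large $t$ by Lemma \ref{Lem: basic}(b), and $N$ is soft by Proposition \ref{Prop: deformation}.

{\it Step 3: the general case.} Write $N=\R^l\times N'$ with $l$ maximal, and use downward induction on $l$. If $N'$ is closed, we conclude by Steps 1 and 2 and Lemma \ref{Lem: basic}(c).

Otherwise $N'$ contains a ray $c(t)$. We claim that $\inj(c(t))=o(t)$. Take a non-trivial deck transformation $x\mapsto Ax+b$. It has infinite order, because it generates a group acting freely on Euclidean space. For every $\delta>0$ some positive power of $A$ is $\delta$-close to the identity. The same power of the deck transformation moves the point at time $t$ on a fixed lift of $c$ by at most $\delta t+C_\delta$. This proves the claim.

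Now rescale $N$ so that $\inj(c(t))=1$, and let $t\to\infty$. A subsequence converges to a complete oriented flat manifold with injectivity radius one at the base point. By the claim, the ray converges to a line orthogonal to $\R^l$, so the limit splits off $\R^{l+1}$. The limit is soft by induction, and $N$ is soft by Lemma \ref{Lem: basic}(b).
\end{proof}

\begin{proposition}\label{Prop: collapse}
For each $k\geq2$ there is $\epsilon_k>0$ such that the following holds for every closed connected oriented $\epsilon_k$-collapsed $k$-manifold $(N,\gamma)$.
\begin{itemize}
\item[(a)] If $\Ric=0$, then $N$ is soft.
\item[(b)] If $\Ric=(k-1)\gamma$, then the cone over $N$ contains a replaceable domain.
\end{itemize}
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $N_i$ which are $i^{-1}$-collapsed at points $x_i$. Put $\lambda_i=\inj(x_i)\leq i^{-1}$ and divide all lengths by $\lambda_i$. The rescaled manifolds have $\inj(x_i)=1$ and $|\Rm|\leq i^{-2}$ on $B(x_i,i)$. Their injectivity radii are bounded below at bounded distance from $x_i$ by \cite{CGT}, and the Einstein equation bounds all derivatives of the curvature. So a subsequence converges smoothly to a complete oriented flat manifold $N_\infty$ with injectivity radius one at the base point.

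By Proposition \ref{Prop: flat}, $\R\times N_\infty$ contains a replaceable domain. In case (a), this space is the limit of the rescaled products $\R\times N_i$. In case (b), since $\lambda_i\to0$, it is the limit of the rescaled cones based at $(1,x_i)$. Either way we contradict Lemma \ref{Lem: basic}(b).
\end{proof}

\section{Proof for the main results}\label{Sec 3}

\begin{proof}[\bf Proof for Theorem \ref{Thm: main}]
Let $\epsilon=\min\{\epsilon_2,\dots,\epsilon_n\}$ and fix $m\in\R$. Since the universal cover of $M$ is not spin and $n\geq5$, there is an embedded $2$-sphere $S\subset M$ with $w_2(M)[S]\neq0$. Below $\rho$ is so large that $S$ is disjoint from $\{r\geq\rho\}$ and $2m\rho^{2-d}<1$.

{\it Step 1: gluing with a change of topology.} For suitable $\rho'\geq\rho$ we join the two pieces
$$
A_{in}=(M-\{r>\rho\},g),\qquad A_{out}=(\{r\geq\rho'\},g_m)
$$
by a compact connected shell $Q$ which is bordant to $[0,1]\times Y\times F$.

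Assume (F). By Propositions \ref{Prop: collapse} and \ref{Prop: deformation}, $F_1$ is soft with its given metric. Let $V$ be a replacement of $[0,1]\times F_1$, and choose $c>0$ with $R\geq c$ and $H\geq c$ on $V$. Take $\rho'=\rho$ and
$$
Q=(Y,\rho^2g_Y)\times V\times F_2 .
$$
Then $Q$ has $R\geq c$ and $H\geq c$ {\it independently of $\rho$}, and both boundary components carry the metric $\gamma_\rho=\rho^2g_Y+g_F$. This is also the metric of $\partial A_{out}$. The metric of $\partial A_{in}$ is $\gamma_\rho+k_\rho$, where $\|k_\rho\|_{C^2(\gamma_\rho)}=O(\rho^{2-d})$. Add $\chi k_\rho$ to the metric of $Q$, where $\chi$ is a fixed cutoff function on a collar of one boundary component of $V$. For large $\rho$ the new metric has $R\geq c/2$ and $H\geq c/2$. On the other hand,
$$
H_{A_{in}}=O(\rho^{-1}),\qquad H_{A_{out}}=-\frac{d-1}{\rho}\sqrt{1-2m\rho^{2-d}}=O(\rho^{-1}).
$$
So the hypotheses of Lemma \ref{Lem: corner} hold for large $\rho$.

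Assume (Y). By Proposition \ref{Prop: collapse}, Lemma \ref{Lem: basic}(a) and scaling, some annulus $\{1\leq r\leq b\}$ in the cone has a replacement $Q$. Take $\rho'=b\rho$ and divide all lengths in $A_{in}$ and $A_{out}$ by $\rho$. As $\rho\to\infty$, their boundary metrics converge in $C^2$, and their mean curvatures converge uniformly, to those of $\{r\leq1\}$ and $\{r\geq b\}$ in the cone. After a small perturbation of $Q$, the hypotheses of Lemma \ref{Lem: corner} hold again. We apply it and scale back.

In both cases we obtain a complete manifold
$$
M'=A_{in}\cup Q\cup A_{out}
$$
with $R\geq0$, and $R\not\equiv0$ on $Q$. Its metric is unchanged on $A_{in}$ and $A_{out}$.

{\it Step 2: restoring the topology.} Let $Z\subset A_{in}$ be a closed tubular neighborhood of $S$ together with a thin tube joining it to $\partial A_{in}$. It is simply connected and meets $\partial A_{in}$ in a disk. After rounding corners, put
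$$
U'=Z\cup Q,\qquad U=Z\cup([0,1]\times Y\times F).
$$
These are compact connected oriented manifolds with the same boundary. Replacing $U'$ by $U$ turns $M'$ into $M$.

The bordism from $Q$ to $[0,1]\times Y\times F$, together with $Z\times[0,1]$, is a bordism $W$ from $U'$ to $U$. In case (Y) the group $\pi_1(U)$ is trivial. In case (F) we have $\pi_1(U)=\pi_1(Y\times F_2)$, because $F_1$ is simply connected. Moreover, the bordism of the shell is then a product with $Y\times F_2$, and the projection to this factor gives a left inverse of $\pi_1(U)\to\pi_1(W)$.

Apply Lemma \ref{Lem: conformal} to $U'$, and then Lemma \ref{Lem: surgery}. This gives a metric on $U$ with $R>0$, whose boundary has the same metric as $\partial U'\subset M'$ and strictly larger mean curvature. By Lemma \ref{Lem: corner} we can glue it to the closure of $M'-U'$. The resulting metric on $M$ has all the required properties.
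\end{proof}

\begin{proof}[\bf Proof for Proposition \ref{Prop: examples}]
Consider a smooth path of complex structures of K\"ahler type with $c_1=0$ on a closed manifold. By the Kodaira--Spencer stability theorem and a partition of unity in the parameter, any two K\"ahler forms at the end points are joined by a smooth family of K\"ahler forms. The Ricci-flat metrics in their classes \cite{Yau} depend smoothly on the parameter, by uniqueness and the implicit function theorem. Hence it suffices to find one $\epsilon$-collapsed Ricci-flat K\"ahler metric in each deformation class. We are also free to rescale.

(iii) Let $f:X\to B$ be the fibration, with $0<\dim B<\dim X$, and let $\omega_t$ be the Ricci-flat metric in the class $f^*\omega_B+t\omega_X$. Gross, Tosatti and Zhang \cite[Theorem 1.1]{GTZ} prove that on compact sets away from the singular fibers, as $t\to0$, the metrics $\omega_t$ have bounded curvature and converge to the pullback of a K\"ahler metric on the base. So there are balls of fixed radius with bounded curvature and volume tending to zero, and $\omega_t$ is $\epsilon$-collapsed for small $t$.

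(i) Every Ricci-flat metric on the K3 surface is K\"ahler \cite{Hitchin}. All complex K3 surfaces are K\"ahler and deformation equivalent, and some are projective and elliptic \cite{Huy}. So (iii) applies.

(ii) The smooth hypersurfaces form a connected family, which contains
$$
X_s=\Big\{Z_0\cdots Z_{k+1}+e^{-s}\sum_iZ_i^{k+2}=0\Big\}
$$
for large $s$. Li \cite{Li} proves that along a sequence $s\to\infty$ the Ricci-flat metrics on $X_s$ are, in the generic region, smoothly asymptotic to semi-flat metrics with shrinking torus fibers. After rescaling to the size of the fibers, they converge to a flat $\R^k\times T^k$. So a multiple of the metric on $X_s$ is $\epsilon$-collapsed for some large $s$.

(iv) Joyce's first examples \cite[Chapters 11--14]{Joyce} are simply connected resolutions of flat orbifolds $T^7/\Z_2^3$ and $T^8/\Z_2^4$. The groups act by maps of the form $x_i\mapsto\pm x_i+c_i$, so the side lengths of the tori can be chosen freely. Make one side so short that the regular part of the orbifold contains an $\frac\epsilon2$-collapsed ball. Joyce's metrics converge to the flat metric on the regular part as the gluing parameter tends to zero, so they are eventually $\epsilon$-collapsed.

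Finally, let $p>q$ be coprime. The manifold $Y^{p,q}$ of \cite{GMSW} is a circle bundle, with metric of the form $\hat g_a+w_a(\mathrm d\alpha+A_a)^2$. The data $\hat g_a,w_a,A_a$ on the base depend smoothly on a parameter $a\in(0,1)$, and $\alpha$ has period $2\pi\ell$, where
$$
a=\frac12-\frac{p^2-3q^2}{4p^3}\sqrt{4p^2-3q^2},\qquad\ell=\frac{q}{3q^2-2p^2+p\sqrt{4p^2-3q^2}}.
$$
For $p=2q+1$ and $q\to\infty$ we have $a\to\frac12-\frac{\sqrt{13}}{32}$ and $\ell\to0$. This again gives balls of fixed radius with bounded curvature and volume tending to zero.
\end{proof}

\begin{remark}
In case (F), the proof of Theorem \ref{Thm: main} uses only that $F_1$ is simply connected and soft. Near a smooth fiber of a K3-fibered Calabi--Yau manifold, the metrics $t^{-1}\omega_t$ converge to the product of a Euclidean space and a Ricci-flat K3 surface \cite{TWY,TZ}. By Lemma \ref{Lem: basic} these manifolds are soft as well. Hence the theorem holds for every simply connected projective Calabi--Yau threefold with a non-trivial fibration of any kind.
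\end{remark}

\begin{proof}[\bf Proof for Theorem \ref{Thm: spin}]
{\it Step 1: lifting.} By Myers' theorem and \cite{CG,FW}, $Y\times F$ has a finite normal Riemannian cover $\tilde Y\times F_0\times T^k$, with $\tilde Y$ and $F_0$ simply connected. Let $\hat\E\to\E$ be the corresponding cover. By incompressibility, $\Lambda=\pi_1(\hat\E)\cong\Z^k$ is a subgroup of $\pi_1(M)$. The associated cover $\hat M$ contains $\hat\E$ as an end, and this end has the same mass $m$ as $\E$.

Since the universal cover is spin, $w_1(\hat M)$ and $w_2(\hat M)$ are pulled back from $B\Lambda=T^k$. They vanish on $\hat\E$, and $H^*(T^k;\Z_2)\to H^*(\hat\E;\Z_2)$ is injective. So $\hat M$ is spin. As $H^1(\hat M;\Z_2)\cong H^1(\hat\E;\Z_2)$, we can choose the spin structure to be trivial along $T^k$. Then $(\hat\E,g_0)$ has a parallel spinor of unit length.

{\it Step 2: the inequality.} Transfer any such spinor to $g$ by means of $(g_0^{-1}g)^{-1/2}$, and cut it off to a spinor $\psi_0$ supported in $\hat\E$. Then $|\nabla\psi_0|=O(r^{1-d})$. Witten's computation of the boundary term, carried out for fibered ends in \cite{Dai}, involves only the difference of the two connections and gives
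$$
\re\langle\nabla_\nu\psi_0+\nu\cdot D\psi_0,\psi_0\rangle=\tfrac14(\Div h-\mathrm d\tr h)(\partial_r)+O(r^{3-2d}).
$$
By the Lichnerowicz formula, for every compactly supported $\xi$ the spinor $\psi=\psi_0+\xi$ satisfies
\begin{equation}\label{Eq: Witten}
\int_{\hat M}|\nabla\psi|^2+\tfrac14R|\psi|^2-|D\psi|^2\,\mathrm d\mu_g=c_0m,
\end{equation}
where $c_0>0$ depends only on the covering model.

Let $\mathcal H$ be the completion of the compactly supported spinors in the norm given by $\int|D\xi|^2=\int|\nabla\xi|^2+\frac14R|\xi|^2$. Since $d\geq3$, Hardy's inequality along the rays gives
\begin{equation}\label{Eq: Hardy}
\int_{\{r\geq2\}}r^{-2}|\xi|^2\,\mathrm d\mu_g\leq C\int_{\hat M}|\nabla\xi|^2\,\mathrm d\mu_g .
\end{equation}
With the Poincar\'e inequality on compact connected domains, this embeds $\mathcal H$ in $H^1_{loc}$. Both \eqref{Eq: Witten} and \eqref{Eq: Hardy} extend to $\xi\in\mathcal H$.

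The map $D:\mathcal H\to L^2$ is isometric, so we can choose $\xi$ such that $\Phi=D\psi$ is orthogonal to its range. Then $\Phi\in L^2$ and $D\Phi=0$. For every cutoff function $\chi$ we get $\int|\nabla(\chi\Phi)|^2\leq\int|\nabla\chi|^2|\Phi|^2$. By completeness $\Phi$ is parallel, and it vanishes because the volume is infinite. Now \eqref{Eq: Witten} gives $m\geq0$.

{\it Step 3: rigidity.} If $m=0$, then $\psi$ is parallel. Thus $|\nabla\xi|=O(r^{1-d})$, which together with \eqref{Eq: Hardy} implies $\xi\to0$ at the infinity of $\hat\E$. So $\psi\neq0$ and $g$ is Ricci-flat.

The volume growth of $\hat\E$ is superlinear, so $\hat M$ has only one end by the splitting theorem \cite{CG}. Hence $\hat\E$ is the whole preimage of $\E$. The covers $\hat M\to M$ and $\hat\E\to\E$ then have the same finite degree, which means that $\pi_1(\E)=\pi_1(M)$.

Now let $Y$ be the unit sphere. Let $\psi_i$ be the parallel spinor obtained in the same way from $\partial_{x_i}\cdot\psi_0$, for $1\leq i\leq d$. The $1$-forms $\alpha_i(v)=\re\langle v\cdot\psi,\psi_i\rangle$ are parallel and asymptotic to $\mathrm dx_i$. They are determined by this property, so they descend to $M$. Every loop in $M$ is homotopic to loops of bounded length in fibers $\{x\}\times F$ with $|x|\to\infty$. Therefore the $\alpha_i$ are exact, and $M=\R^d\times N$ isometrically.

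The volume of balls in $M$ grows like $r^d$, so the Ricci-flat manifold $N$ has finite volume and is compact. Taking a pointed limit at the infinity of $\E$, we see that $\R^d\times N$ is isometric to $\R^d\times F$.
\end{proof}

\begin{proof}[\bf Proof for Corollary \ref{Cor: vacuum}]
In the formula for $g_m$, replace $m$ by a small nondecreasing function of $r$ which vanishes near $0$ and is a positive constant near infinity. This gives a metric on $\R^d\times F$ with $R\geq0$ and $R>0$ somewhere. Take the connected sum with $\mathbb{CP}^2\times S^{n-4}$ at such a point \cite{GL}. The resulting manifold $M$ satisfies the hypotheses of Theorem \ref{Thm: main}. So for any $m<0$ it has a metric $g$ with $R\geq0$ which equals $g_m$ outside a compact set.

Let $G(r)=O(r^{2-d})$ be a positive radial harmonic function of $g_m$. Solve $Lu_j=0$ on $M-\{r>j\}$ with boundary value $1$. By the maximum principle $0<u_j\leq1$, and $u_j\geq1-CG$ for large $r$, with $C$ independent of $j$. In the limit we obtain a positive solution of $Lu=0$ with $u-1=O(r^{2-d})$.

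Let $\bar u$ be the average of $u$ over the fibers $F$ in the region where $g=g_m$. It is harmonic on the Schwarzschild base, so $|\nabla^l(\bar u-1)|=O(r^{2-d-l})$. The function $w=\int_F(u-\bar u)^2$ tends to zero and satisfies $\Delta w\geq2\lambda_1(F)w$, so it decays exponentially. By elliptic estimates, so do all derivatives of $u-\bar u$.

Thus the scalar-flat metric $u^{\frac4{n-2}}g$ satisfies Definition \ref{Def: asymptotic}. The conformal change adds $-a\,\partial_ru+O(r^{3-2d})$ to the integrand in \eqref{Eq: mass}. Since
$$
\lim_{\rho\to\infty}\int_{\{r=\rho\}}a\,\partial_ru\,\mathrm d\sigma=\int_MR(g)u\,\mathrm d\mu_g\geq0,
$$
the new mass is at most $m$.
\end{proof}

\end{document}
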